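\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\newcommand{\E}{\hat{\mathbb{E}}}
\newcommand{\R}{\mathbb{R}}
\begin{document}

\title{A short proof of the characterization of $G$-integrable processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hu, Wang and Zheng characterized the space $M_G^p(0,T)$ by quasi-continuity and
a tail condition. We prove their theorem directly from the definition of
$M_G^p(0,T)$, using tightness and one application of the Stone--Weierstrass
theorem. No extension theorem is needed, and neither is the characterization of
$L_G^p(\Omega)$. We also obtain their estimate on polar sets of $G$-It\^o
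processes from the classical It\^o formula, without viscosity solutions or
stochastic control.
\end{abstract}

\textbf{MSC-classification}: 60H05, 60H30

\section{Introduction}

Peng's $G$-expectation \cite{P10} is a sublinear expectation which models
uncertain volatility. Its stochastic calculus is built on two spaces defined by
completion: $L_G^p(\Omega)$ for random variables and $M_G^p(0,T)$ for
integrands. To use the calculus, one has to recognize their elements.

Denis, Hu and Peng \cite{DHP11} represented the $G$-expectation as a supremum
over a weakly compact set of probability measures, and described $L_G^p(\Omega)$
by quasi-continuity and a tail condition; see also Hu and Peng \cite{HP09}. Hu,
Wang and Zheng \cite[Theorem 4.7]{HWZ} proved the corresponding theorem for
$M_G^p(0,T)$. A different notion of quasi-continuous process, in which the
exceptional set consists of whole paths, was studied by Song \cite{Song} and Liu
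\cite{Liu}.

The difficulty for processes is that a continuous extension from a closed set
need not be adapted. The proof in \cite{HWZ}, which is the only one we know,
starts from the characterization of $L_G^p(\Omega)$ and identifies $M_G^p(0,T)$
with the completion of the bounded continuous adapted processes. It then takes
one Tietze extension on the whole space and another for each strip of a time
grid, delays the latter by one step to restore adaptedness, and compares the
resulting processes.

Our proof needs none of these steps, because it approximates on a compact set
and extends nothing. The functions $t$ and $\omega_{t\wedge s}$, $s\leq T$, fail
to separate two points $(t,\omega)$ and $(t',\omega')$ only if the times agree
and the paths agree up to that time. An adapted process does not separate such
points either. Thus adaptedness is just the hypothesis required by the
Stone--Weierstrass theorem, and the approximations it yields are already adapted
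and defined everywhere.

The tool itself is well known on path spaces. It was applied to non-anticipative
functionals by Litterer and Oberhauser \cite{LO}, and is standard in signature
methods \cite{KLP,BHRS}, which use the stopped paths of Dupire \cite{Dup}. Paczka
\cite{Pac} combined it with Tietze's theorem for random variables in the
$G$-L\'evy setting. For the easier inclusion we adapt the argument of
\cite[Proposition 24]{DHP11} to step processes.

A separate part of \cite{HWZ} shows, with a rate, that a non-degenerate $G$-It\^o
process does not charge points. That proof passes through a control problem, its
HJB equation and the comparison theorem. We keep the Gaussian barrier of
\cite{HWZ}, adjust its time factor, and apply It\^o's formula under each measure.
The verification then amounts to completing a square.

Section 2 fixes the notation and states the two results needed for the main
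theorem. Section 3 proves the characterization of $M_G^p(0,T)$. Section 4, which
is independent of Section 3, treats polar sets and indicator functions.

\section{Preliminaries}

Fix $T>0$ and $p\geq1$. Let $\Omega_T$ be the space of continuous paths
$\omega:[0,T]\to\R^d$ with $\omega_0=0$, under the uniform norm. Let
$B_t(\omega)=\omega_t$ and $\mathcal{F}_t=\sigma(B_s:s\leq t)$. As in \cite{HWZ},
the filtration is not completed. We write
\begin{itemize}
\item $L_{ip}(\Omega_t)$ for the algebra of random variables
$\varphi(B_{s_1},\ldots,B_{s_k})$, where $s_1,\ldots,s_k\leq t$ and $\varphi$ is
bounded and Lipschitz;
\item $M_G^0(0,T)$ for the space of step processes
$\sum_{i<k}\xi_iI_{[t_i,t_{i+1})}(t)$, where $0=t_0<\cdots<t_k=T$ and
$\xi_i\in L_{ip}(\Omega_{t_i})$.
\end{itemize}

\begin{theorem}[\cite{DHP11,HP09}]\label{rep}
The $G$-expectation on $L_{ip}(\Omega_T)$ has the form
$\E[\xi]=\sup_{P\in\mathcal{P}}E_P[\xi]$, where $\mathcal{P}$ is a weakly compact
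family of Borel probability measures on $\Omega_T$.
\end{theorem}

The same formula defines $\E$ for nonnegative Borel functions. For Borel sets
$D\subset\Omega_T$, $A\subset[0,T]\times\Omega_T$ and a Borel process $\eta$, put
\[
c(D)=\E[I_D],\qquad
\hat c(A)=\frac1T\,\E\Big[\int_0^TI_A\,dt\Big],\qquad
\|\eta\|_p^p=\E\Big[\int_0^T|\eta_t|^pdt\Big].
\]
Both capacities are suprema of measures, hence countably subadditive. By
Prokhorov's theorem, $\mathcal{P}$ is tight: for each $\varepsilon>0$ there is a
compact $K\subset\Omega_T$ with $c(K^c)<\varepsilon$.

Let $\mathbb{M}^p(0,T)$ be the space of progressively measurable processes with
$\|\eta\|_p<\infty$. Two such processes are \emph{versions} of each other, and
are identified, if $\hat c(\{\eta\neq\eta'\})=0$. This space is complete. Indeed,
if $\sum_k\|\eta^{k+1}-\eta^k\|_p<\infty$, then $\eta^k$ converges
$dt\otimes P$-a.e.\ for every $P\in\mathcal{P}$. Its pointwise limit $\eta$, set to
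$0$ where there is no finite limit, is progressively measurable, and Fatou's
lemma gives $\|\eta-\eta^k\|_p\leq\sum_{j\geq k}\|\eta^{j+1}-\eta^j\|_p$. So the
completion $M_G^p(0,T)$ of $M_G^0(0,T)$ under $\|\cdot\|_p$ is its closure in
$\mathbb{M}^p(0,T)$.

\begin{definition}[\cite{HWZ}]\label{qc}
A progressively measurable process $\eta$ is quasi-continuous if, for every
$\varepsilon>0$, the restriction $\eta|_F$ is continuous for some closed,
progressively measurable $F\subset[0,T]\times\Omega_T$ with
$\hat c(F^c)<\varepsilon$.
\end{definition}

Every adapted process $\eta$ satisfies
\begin{equation}\label{adapted}
\eta_t(\omega)=\eta_t(\omega')\quad\text{whenever }\omega=\omega'\text{ on }[0,t],
\end{equation}
since the sets containing both or neither of $\omega,\omega'$ form a
$\sigma$-algebra for which each $B_s$, $s\leq t$, is measurable.

\begin{theorem}[Stone--Weierstrass \cite{Stone}]\label{SW}
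Let $\mathcal{A}$ be an algebra of real continuous functions on a compact metric
space $C$, containing the constants. Let $f:C\to\R$ be continuous, and suppose
that $f(z)=f(z')$ whenever $g(z)=g(z')$ for all $g\in\mathcal{A}$. Then $f$ is a
uniform limit of elements of $\mathcal{A}$.
\end{theorem}

This is the usual statement, applied to the compact Hausdorff quotient of $C$ in
which points not separated by $\mathcal{A}$ are identified.

\section{Quasi-continuous processes}

We begin with a deterministic approximation lemma, from which the
characterization follows by tightness.

\begin{lemma}\label{approx}
Let $C\subset[0,T]\times\Omega_T$ be compact, and let $\eta$ be an adapted process
such that $|\eta|\leq N$ and $\eta|_C$ is continuous. For each $\varepsilon>0$
there is $\bar\zeta\in M_G^0(0,T)$ with $|\bar\zeta|\leq N$ everywhere and
$|\eta-\bar\zeta|\leq\varepsilon$ on $C\cap\{t<T\}$.
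\end{lemma}

\begin{proof}
Let $\mathcal{A}$ be the algebra of continuous functions $\zeta$ on
$[0,T]\times\Omega_T$ such that $\zeta_t\in L_{ip}(\Omega_t)$ for every $t$. It
contains the constants and the functions
\[
(t,\omega)\mapsto t,\qquad
(t,\omega)\mapsto\arctan\omega^j_{t\wedge s}\quad(s\leq T,\ j\leq d).
\]
If all of these agree at $(t,\omega)$ and $(t',\omega')$, then $t=t'$ and
$\omega=\omega'$ on $[0,t]$, so $\eta$ agrees at the two points by
\eqref{adapted}. Theorem \ref{SW} therefore gives $\zeta\in\mathcal{A}$ with
$|\eta-\zeta|\leq\varepsilon/2$ on $C$. Replacing $\zeta$ by
$(\zeta\wedge N)\vee(-N)\in\mathcal{A}$, we may assume $|\zeta|\leq N$.

The projection $K$ of $C$ on $\Omega_T$ is compact, so $\zeta$ is uniformly
continuous on $[0,T]\times K$. For a sufficiently fine partition, the process
$\bar\zeta=\sum_i\zeta_{t_i}I_{[t_i,t_{i+1})}\in M_G^0(0,T)$ is thus within
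$\varepsilon/2$ of $\zeta$ on $[0,T)\times K$.
\end{proof}

\begin{theorem}[{\cite[Theorem 4.7]{HWZ}}]\label{main}
Let $p\geq1$. A process $\eta\in\mathbb{M}^p(0,T)$ belongs to $M_G^p(0,T)$ if and
only if it has a quasi-continuous version and
\begin{equation}\label{tail}
\lim_{N\to\infty}\E\Big[\int_0^T|\eta_t|^pI_{\{|\eta_t|\geq N\}}dt\Big]=0.
\end{equation}
\end{theorem}

\begin{proof}
\emph{Sufficiency.} Take $\eta$ quasi-continuous. Its truncations
$(\eta\wedge N)\vee(-N)$ are quasi-continuous and converge to $\eta$ in norm by
\eqref{tail}, so we may assume $|\eta|\leq N$. Given $\varepsilon>0$, choose $F$
as in Definition \ref{qc} and a compact $K$ with $c(K^c)<\varepsilon$. The set
$C=F\cap([0,T]\times K)$ is compact, and $\hat c(C^c)<2\varepsilon$. The step
process given by Lemma \ref{approx} satisfies
\[
\|\eta-\bar\zeta\|_p^p\leq T\varepsilon^p+(2N)^p\,T\,\hat c(C^c)
\leq T\varepsilon^p+2(2N)^pT\varepsilon .
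\]
Hence $\eta\in M_G^p(0,T)$.

\emph{Necessity.} Choose $\eta^k\in M_G^0(0,T)$ with
$\|\eta-\eta^k\|_p\leq4^{-k}$. As soon as $N\geq2\sup|\eta^k|$, we have
$|\eta|I_{\{|\eta|\geq N\}}\leq2|\eta-\eta^k|$. This proves \eqref{tail}.

Let $\eta'=\lim_k\eta^k$ where a finite limit exists, and $\eta'=0$ elsewhere.
This process is progressively measurable. It is a version of $\eta$, because
$\sum_k|\eta-\eta^k|^p$ is $dt\otimes P$-integrable for every $P\in\mathcal{P}$.
Given $\varepsilon>0$, cover the countably many partition points of all the
$\eta^k$ by a relatively open set $U\subset[0,T]$ of Lebesgue measure less than
$T\varepsilon/2$, and put
\[
F_m=\big\{(t,\omega):t\notin U,\ |\eta^{k+1}_t(\omega)-\eta^k_t(\omega)|\leq2^{-k}
\text{ for all }k\geq m\big\}.
\]
This set is progressively measurable. It is closed, since every $\eta^k$ is
continuous on $U^c\times\Omega_T$. On $F_m$ the sequence $\eta^k$ converges
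uniformly, so $\eta'|_{F_m}$ is continuous. Finally, Markov's inequality gives
\[
\hat c(F_m^c)\leq\frac\varepsilon2+\frac1T\sum_{k\geq m}\big(2^k\cdot2\cdot4^{-k}\big)^p,
\]
which is less than $\varepsilon$ for large $m$. Thus $\eta'$ is quasi-continuous.
\end{proof}

\begin{remark}{\upshape
The only property of $\mathcal{P}$ used above is tightness. In particular, $G$ may
be degenerate. Also, the proof of sufficiency never uses the progressive
measurability of $F$. The theorem therefore remains true if this requirement on
$F$ is dropped from Definition \ref{qc}.}
\end{remark}

\section{Quasi-continuous random variables}

In this section $G$ is non-degenerate, with variance bounds
$0<\underline\sigma^2\leq\bar\sigma^2<\infty$. We use the following standard facts
\cite{P10,STZ}. Under each $P\in\mathcal{P}$, the process $B$ is a continuous
martingale, $d\langle B\rangle_t=q_t\,dt$ with
$\underline\sigma^2I\leq q_t\leq\bar\sigma^2I$, and the $G$-stochastic integrals
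agree almost surely with the classical ones.

Let $L_G^p(\Omega_t)$ be the completion of $L_{ip}(\Omega_t)$ under
$\E[|\cdot|^p]^{1/p}$. For $0\leq t_0<T$ and $\xi\in L_G^2(\Omega_{t_0};\R^n)$,
consider
\[
X_t=\xi+\int_{t_0}^t\alpha_s\,ds
+\sum_{j,k}\int_{t_0}^t\beta^{jk}_s\,d\langle B^j,B^k\rangle_s
+\int_{t_0}^t\sigma_s\,dB_s .
\]
The entries of the coefficients lie in $M_G^2(0,T)$, and $|\alpha|\leq L$,
$|\beta^{jk}|\leq L$ in the Euclidean norm for some $L>0$.\footnote{Assumption (H2)
of \cite{HWZ} is worded componentwise, but the proof of Lemma 3.4 there uses $L$
as a Euclidean bound. If $L$ bounds only the components, read $\sqrt n\,L$ for $L$
in case (i) of Theorem \ref{polar}. Case (ii) needs no change.}

\subsection{Polar sets}

The estimate we need concerns a single probability measure.

\begin{lemma}\label{barrier}
Let $Y$ be a continuous $\R^n$-valued semimartingale on $[T-h,T]$ with
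$dY=b\,dt+dM$, where $M$ is a local martingale and $d\langle M\rangle=A\,dt$.
Suppose that $|b|\leq b_0$, $\operatorname{tr}A\geq\ell$ and
$A\leq(2\theta)^{-1}I$ for positive constants $b_0,\ell,\theta$. Then, for all
$m>0$,
\[
E\Big[\exp\Big(-\frac{m\theta|Y_T|^2}{2}\Big)\Big]
\leq e^{\theta b_0^2h}(1+mh)^{-\theta\ell/2}.
\]
\end{lemma}

\begin{proof}
Put $r=r(t)=m^{-1}+T-t$ and
\[
Z_t=(mr)^{-\theta\ell/2}\exp\Big(\theta b_0^2(T-t)-\frac{\theta|Y_t|^2}{2r}\Big).
\]
It\^o's formula gives $dZ=\theta Z\,(H\,dt-r^{-1}\langle Y,dM\rangle)$, where
\begin{align*}
H&=\frac{\ell-\operatorname{tr}A}{2r}-b_0^2-\frac{\langle b,Y\rangle}{r}
-\frac{|Y|^2}{2r^2}+\frac{\theta\langle AY,Y\rangle}{2r^2}\\
&\leq-b_0^2+\frac{b_0|Y|}{r}-\frac{|Y|^2}{4r^2}
=-\Big(b_0-\frac{|Y|}{2r}\Big)^2\leq0 .
\end{align*}
Since $Z$ is bounded, it is a supermartingale. The claim follows from
$E[Z_T]\leq E[Z_{T-h}]$.
\end{proof}

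\begin{theorem}[{\cite[Theorems 3.7 and 3.11]{HWZ}}]\label{polar}
Let $a\in\R^n$, and consider either of the following cases.
\begin{description}
\item[(i)] The eigenvalues of $\sigma\sigma^\top$ (if $n\leq d$) or of
$\sigma^\top\sigma$ (if $n>d$) lie in $[\lambda,\Lambda]\subset(0,\infty)$. Put
$Y=X-a$, $\ell=(n\wedge d)\lambda\underline\sigma^2$ and
$\theta=(2d\bar\sigma^2\Lambda)^{-1}$.
\item[(ii)] The $i$-th row of $\sigma$ satisfies
$|\sigma_i|^2\in[\gamma,\Gamma]\subset(0,\infty)$. Put $Y=X^i-a_i$,
$\ell=\gamma\underline\sigma^2$ and $\theta=(2\bar\sigma^2\Gamma)^{-1}$.
\end{description}
Let $\rho=\theta\ell/4$, $\kappa=L^2(\bar\sigma^2d\sqrt d+1)^2/\ell$ and
$h=(8\kappa)^{-1}\wedge(T-t_0)$. Then, for $m\geq8\kappa$,
\[
\E\Big[\exp\Big(-\frac{m\theta|Y_T|^2}{2}\Big)\Big]\leq(1+mh)^{-\rho}.
\]
In particular, $c(\{Y_T=0\})=0$.
\end{theorem}

\begin{proof}
Fix $P\in\mathcal{P}$. Since
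$\sum_{j,k}|q^{jk}|\leq d(\operatorname{tr}q^2)^{1/2}\leq\bar\sigma^2d\sqrt d$,
the drift of $Y$ is bounded by $b_0=L(\bar\sigma^2d\sqrt d+1)$. We have
$A=\sigma q\sigma^\top$ in case (i) and $A=\sigma_iq\sigma_i^\top$ in case (ii).
In both cases $\operatorname{tr}A\geq\ell$ and $A\leq(2\theta)^{-1}I$. As
$\theta b_0^2=4\rho\kappa$, Lemma \ref{barrier} bounds the $P$-expectation by
$e^{4\rho\kappa h}(1+mh)^{-2\rho}$. Now $4\kappa h\leq1/2$, so
$e^{4\kappa h}\leq1+8\kappa h\leq1+mh$. Taking the supremum over $P$ gives the
estimate, and letting $m\to\infty$ gives the last assertion.
\end{proof}

\subsection{Indicator functions}

We use the monotone convergence theorem \cite[Theorem 31]{DHP11}: if
$\xi_k\in L_G^1(\Omega_T)$ and $\xi_k\downarrow\xi_\infty$, then
$\E[\xi_k]\downarrow\E[\xi_\infty]$. The next statement contains
\cite[Theorem 3.18]{HWZ}, where $\partial D$ is covered by the boundaries of
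countably many boxes.

\begin{corollary}
Suppose that case \emph{(ii)} holds for every $i\leq n$. Let $D\subset\R^n$ be a
Borel set whose boundary lies in a countable union of hyperplanes of the form
$\{x_i=\mathrm{const}\}$. Then $I_{\{X_T\in D\}}\in L_G^1(\Omega_T)$.
\end{corollary}

\begin{proof}
We may assume $D\neq\emptyset,\R^n$. The functions
\[
f_k=1\wedge k\operatorname{dist}(\cdot,D^c),\qquad
g_k=(1-k\operatorname{dist}(\cdot,\partial D))^+
\]
are bounded and Lipschitz, so $f_k(X_T)$ and $g_k(X_T)$ lie in $L_G^1(\Omega_T)$.
Moreover $0\leq I_D-f_k\leq g_k\downarrow I_{\partial D}$. Therefore
\[
\E[|I_D(X_T)-f_k(X_T)|]\leq\E[g_k(X_T)]\downarrow c(\{X_T\in\partial D\}),
\]
and the limit is zero by Theorem \ref{polar} and countable subadditivity.
\end{proof}

\end{document}
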